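\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hn}{\mathcal H_d(S)}
\newcommand{\psln}{\mathsf{PSL}_d(\mathbb R)}
\newcommand{\pgln}{\mathsf{PGL}_d(\mathbb R)}
\newcommand{\sln}{\mathsf{SL}_d(\mathbb R)}
\newcommand{\gln}{\mathsf{GL}_d(\mathbb R)}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\GG}{\mathcal G}
\newcommand{\PP}{\mathcal P}
\newcommand{\bp}{\mathbf p}

\title[Simple curves determining a Hitchin representation]{How Many Simple Curves Determine a Hitchin Representation?}
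\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a closed surface of genus $g\ge 3$ and let $N=(2g-2)(d^2-1)$ be the dimension of its Hitchin component for $\psln$. We show that Hitchin representations are determined by the spectral radii of a fixed collection of $N+3d^2+2d-4$ simple non-separating curves, and by the traces of $N+d+1$ such curves. No $N$ closed curves suffice, and the best previous bound was $2N+1$. For the representations in any prescribed compact set we reach the optimal number of spectral radii, which is $N+1$. The main tool is an interpolation theorem for pairs of totally positive matrices.
\end{abstract}
\maketitle

\section{Introduction}

The Teichm\"uller space of a closed surface of genus $g$ has dimension $6g-6$. The lengths of $6g-6$ closed geodesics never separate its points, while those of $6g-5$ well chosen simple ones do, see Schmutz \cite{schmutz} and Hamenst\"adt \cite{hamenstadt}. So one needs exactly one more measurement than there are parameters. In this paper we study the corresponding count for Hitchin representations.

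\subsection*{Hitchin representations}
Throughout, $S$ is a closed oriented surface of genus $g\ge3$, $\Gamma=\pi_1(S)$ and $d\ge 2$. The {\em Hitchin component} $\Hn$ consists of the $\pgln$-conjugacy classes of those representations $\Gamma\to\psln$ which can be deformed to the $(d-1)$-st symmetric power of a Fuchsian representation. By a theorem of Hitchin \cite{hitchin} it is diffeomorphic to $\R^N$, where
$$N=(2g-2)(d^2-1).$$
We write $\Lambda(A)$ for the spectral radius of a matrix $A$. All curves are oriented. The {\em length} of a curve $\gamma$ is $L_\gamma(\rho)=\log\Lambda(\rho(\gamma))$ and its {\em trace} is $|\tr\rho(\gamma)|$, both computed from a lift to $\sln$.

\subsection*{Spectrum rigidity with few curves}
Bridgeman, Canary, Labourie and Sambarino \cite{BCLS} showed that the lengths of all closed curves determine a point of $\Hn$. Bridgeman, Canary and Labourie \cite[Theorems 1.1 and 1.2]{BCL} showed that the simple non-separating curves are enough. They also proved that the traces of finitely many such curves are enough, without a bound on their number. Recently Wang \cite{wang-finite} proved that $2N+1$ simple non-separating curves suffice, for lengths as well as for traces. His curves lie in a single Dehn twist orbit, and his theorem covers many other spectral functions; see also \cite{wang-hilbert} for the Hilbert length.

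The number $2N+1$ comes from a general position argument in the space of pairs of representations. Our first result replaces the excess $N+1$ over the dimension by a quantity which does not depend on the genus.

\begin{theorem}{\sc[Uniform length rigidity]}\label{thm:length}
There is a collection of at most
$$N+3d^2+2d-4$$
simple non-separating curves on $S$ whose lengths separate the points of $\Hn$. No collection of $N$ closed curves has this property.
\end{theorem}

The upper bound is at most $\frac{g+1}{g-1}N$. It is therefore smaller than $2N+1$ for all $g$ and $d$, and the least number of curves is asymptotic to $N$ as $g\to\infty$, uniformly in $d$. If the curves may depend on an arbitrarily large compact set, we find the exact number.

\begin{theorem}{\sc[The optimal number of lengths]}\label{thm:sharp}
Let $K\subset\Hn$ be compact.
\begin{enumerate}
\item There are $N$ simple non-separating curves whose lengths separate the points of $K$.
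\item There are $N+1$ simple non-separating curves such that, if $\rho\in K$ and $\sigma\in\Hn$ give them the same lengths, then $\rho=\sigma$.
\end{enumerate}
If $K$ has non-empty interior then neither number can be lowered, even if arbitrary closed curves are allowed.
\end{theorem}

Note that $\sigma$ is unrestricted in (2). For traces we obtain an explicit collection, valid on the whole component, whose size is within $d$ of the minimum.

\begin{theorem}{\sc[Uniform trace rigidity]}\label{thm:trace}
There is an explicit collection of $N+d+1$ simple non-separating curves whose traces separate the points of $\Hn$. No collection of $N$ closed curves has this property.
\end{theorem}

These results stop short of the full analogue of Schmutz's theorem: for $d\ge3$ we do not know whether a single collection of $N+1$ curves works on all of $\Hn$.

\subsection*{Positivity and sheared grids}
A generator of $\Gamma$ carries $d^2-1$ parameters, and the heart of the paper is that it can be recovered from exactly $d^2-1$ spectral radii. This rests on a statement in linear algebra. A matrix is {\em positive} if all its entries are positive and {\em totally positive} if all its minors are. We call $X$ a {\em checkerboard matrix} if the numbers $(-1)^{i+j}X_{ij}$ are all positive or all negative. Let
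$$\GG=\{0,\ldots,d-1\}^2\smallsetminus\{(d-1,d-1)\}.$$

\begin{theorem}{\sc[Sheared grids]}\label{thm:grid}
For $(p,q)\in\GG$, let $u_{pq}$ be a row vector and $v_{pq}$ a column vector in $\R^d$. Suppose that the $u_{pq}$, listed by increasing $dp+q$, form a totally positive matrix, and that the $v_{pq}$, listed by increasing $dq+p$, form a totally positive matrix. If $X$ is a non-zero $d\times d$ matrix and
$$u_{pq}Xv_{pq}=0\qquad\text{for all }(p,q)\in\GG,$$
then $X$ is a checkerboard matrix.
\end{theorem}

If $u_{pq}$ depended only on $p$ and $v_{pq}$ only on $q$, this would be ordinary interpolation on a rectangular grid. Distinct closed geodesics never share an endpoint, so the grids which occur in geometry are sheared, by an amount which we cannot bound on $\Hn$. Theorem \ref{thm:grid} requires only the direction of the shear.

\subsection*{Structure of the proof}
Section \ref{sec:frames} collects the positivity properties of limit maps and proves the lower bounds. Theorem \ref{thm:grid} is proved in Section \ref{sec:grid}. In Section \ref{sec:necklaces} we build $S$ from a three-holed torus by attaching $2g-5$ bands and gluing two boundary curves. We show that each band costs $d^2-1$ lengths and that the gluing costs $2d-2$. The three-holed torus is treated in Section \ref{sec:torus}, using the configuration of curves introduced in \cite[Section 7]{BCL}. This is the only place where we argue by general position, and it accounts for most of the excess in Theorem \ref{thm:length}. Theorems \ref{thm:length} and \ref{thm:trace} are deduced in Section \ref{sec:uniform}. In Section \ref{sec:compact} we prove Theorem \ref{thm:sharp}, using the fact that the two curves which are glued have the same eigenvalues.

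We use the transversality theorem of \cite{BCL}, but none of the rigidity theorems quoted above.

\section{Limit maps and positive frames}\label{sec:frames}

\subsection{Limit maps}
Fix a hyperbolic structure on $S$, so that $\Gamma$ acts on $\mathbb H^2$ and on the oriented circle $\partial\mathbb H^2$. Let $\gamma^+$ and $\gamma^-$ be the attracting and repelling fixed points of $\gamma\ne1$.

Labourie \cite{labourie} showed that a Hitchin representation $\rho$ has a continuous equivariant {\em limit map} $\xi=(\xi^1,\ldots,\xi^{d-1})$ from $\partial\mathbb H^2$ to the space of full flags in $\R^d$, with the following properties (see also \cite[Section 2.4]{BCL}).
\begin{itemize}
\item If $\gamma\neq1$, then $\rho(\gamma)$ has a lift to $\sln$ with eigenvalues $\lambda_1>\cdots>\lambda_d>0$, whose $i$-th eigenline is $\xi^i(\gamma^+)\cap\xi^{d-i+1}(\gamma^-)$.
\item (Hyperconvexity) If $x_1,\ldots,x_k$ are distinct and $m_1+\cdots+m_k=d$, then $\xi^{m_1}(x_1)\oplus\cdots\oplus\xi^{m_k}(x_k)=\R^d$.
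\end{itemize}
The limit map depends continuously on $\rho$, see \cite{GW}. The contragredient of $\rho$ is Hitchin, and its limit map is given by the annihilators of the $\xi^i$.

In matrix formulas, $\rho(\gamma)$ always denotes the lift with positive eigenvalues. A relation in $\Gamma$ holds among these lifts up to a sign, and this sign does not depend on $\rho$ because $\Hn$ is connected.

\begin{theorem}{\rm(Bridgeman--Canary--Labourie \cite[Corollary 4.1]{BCL})}\label{thm:BCL}
If $\rho$ is Hitchin and $\alpha,\beta\in\Gamma\smallsetminus\{1\}$ have disjoint axes, then any $d$ of the $2d$ eigenlines of $\rho(\alpha)$ and $\rho(\beta)$ span $\R^d$.
\end{theorem}

\subsection{Positive frames}
For $\alpha\ne1$, let $J_\alpha\subset\partial\mathbb H^2$ be the open arc running in the positive direction from $\alpha^+$ to $\alpha^-$, and let $I_\alpha$ be the one running from $\alpha^-$ to $\alpha^+$. Both are ordered by the orientation. We write $\alpha\prec\beta$ if $\overline{J_\beta}\subset J_\alpha$, or equivalently $\overline{I_\alpha}\subset I_\beta$.

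A {\em positive frame} for $\rho(\alpha)$ is a matrix $E\in\gln$ whose $i$-th column spans the $i$-th eigenline of $\rho(\alpha)$, and such that $E^{-1}\xi^1(y)$ is spanned by a positive vector for every $y\in J_\alpha$. By hyperconvexity no coordinate of $\xi^1(y)$ in an eigenbasis vanishes on $J_\alpha$. So positive frames exist, and they are unique up to sign and right multiplication by a positive diagonal matrix. The next lemma is a form of the positivity of limit maps, which is due to Fock and Goncharov \cite{FG}.

\begin{lemma}\label{lem:frames}
Let $E$ be a positive frame for $\rho(\alpha)$.
\begin{enumerate}
\item If $y_1<\cdots<y_m$ in $J_\alpha$, the lines $E^{-1}\xi^1(y_k)$ are spanned by the columns of a totally positive matrix.
\item If $x_1<\cdots<x_m$ in $I_\alpha$, the hyperplanes $E^{-1}\xi^{d-1}(x_k)$ are the kernels of the rows of a totally positive matrix.
\item If $\alpha\prec\beta$ and $E'$ is a positive frame for $\rho(\beta)$, then one of $\pm E^{-1}E'$ is totally positive.
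\item If $\alpha\prec\beta$ and a Hitchin representation $\sigma$ agrees with $\rho$ on $\alpha$ and $\beta$, then $\rho$ and $\sigma$ have the same positive frames for these two elements.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $\rho$ is the symmetric power of the holonomy of our hyperbolic structure. We may assume that $\alpha^+=0$, $\alpha^-=\infty$, $J_\alpha=(0,\infty)$ and $E=1$, and that $\xi^1(y)$ is spanned by $(y^i)_{0\le i<d}$. Then $\xi^{d-1}(x)$ is the kernel of $\big(\binom{d-1}{i}(-1/x)^i\big)_{0\le i<d}$. So (1) and (2) follow from the total positivity of Vandermonde matrices. In (3) we may take for $E'$ the symmetric power of the totally positive matrix $\left(\begin{smallmatrix}1&1\\ \beta^+&\beta^-\end{smallmatrix}\right)$, which is totally positive \cite[Proposition 5.7]{FG}.

In general, deform $\rho$ to a conjugate of this representation, carrying the frames and vectors along continuously. In (1), the minors with consecutive rows never vanish, by hyperconvexity, and so they remain positive. In (2), the same holds for the minors with consecutive columns, by hyperconvexity of the contragredient. By Fekete's criterion \cite[Chapter 2]{pinkus}, a matrix is totally positive if all its minors with consecutive rows and consecutive columns are positive. In (3), no minor ever vanishes, by Theorem \ref{thm:BCL}.

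In (4), positive frames for $\sigma$ have the form $ED$ and $E'D'$ with $D$ and $D'$ diagonal. By (3), both $E^{-1}E'$ and $D^{-1}E^{-1}E'D'$ have entries of constant sign. So each of $D$ and $D'$ has diagonal entries of constant sign.
\end{proof}

\subsection{Properness and the lower bound}
A collection of closed curves {\em fills} $S$ if every essential simple closed curve has positive intersection number with one of them. The following fact is well known.

\begin{lemma}\label{lem:proper}
If $\gamma_1,\ldots,\gamma_m$ fill $S$, then $\sum_i L_{\gamma_i}$ is a proper function on $\Hn$.
\end{lemma}

\begin{proof}
The Hilbert length $L^H_\gamma=\log(\lambda_1/\lambda_d)$ satisfies $L_\gamma\le L^H_\gamma\le d\,L_\gamma$. By Martone and Zhang \cite[Theorem 1.1]{MZ}, there is a geodesic current $\mu_\rho$ with $L^H_\gamma(\rho)=i(\mu_\rho,\gamma)$ for all $\gamma$. By Bonahon \cite[Proposition 4]{bonahon}, the currents having bounded intersection with a filling collection form a compact set. Hence the length, and so the trace, of each element of $\Gamma$ is bounded on a sublevel set of $\sum_i L_{\gamma_i}$. Now $\Hn$ lifts to a component of the space of conjugacy classes of reductive representations in $\sln$ \cite{hitchin}, and on that space finitely many traces define a proper map \cite{procesi,RS}.
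\end{proof}

\begin{proposition}\label{prop:lower}
Let $F:\Hn\to\R^N$ record the lengths, or the traces, of $N$ closed curves. Then the set of those $\rho$ for which $F^{-1}(F(\rho))=\{\rho\}$ has empty interior.
\end{proposition}

\begin{proof}
If the curves do not fill, then $F$ is invariant under a Dehn twist. This twist has no fixed point, as it has infinite order and the mapping class group acts properly on $\Hn$ \cite{labourie-energy}. So the set is empty.

If the curves fill, then $F$ is a smooth proper map by Lemma \ref{lem:proper}; for traces, use $\tr\rho(\gamma)\ge e^{L_\gamma(\rho)}$. Its coordinates are non-negative, so it is not onto and has degree zero. Suppose that our set contains a non-empty open set $U$. Then $F(U)$ is open by invariance of domain, so it contains a regular value. This value has exactly one preimage, and the degree is $\pm1$, a contradiction.
\end{proof}

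\section{Sheared grids}\label{sec:grid}

In this section we prove Theorem \ref{thm:grid}. The key observation is that, modulo $M=d^2-1$, the pairs $(dp+q,dq+p)$ form a group. This allows us to wrap the grid around a torus, where all of its points play the same role.

\subsection{Convex polygons}
Let $\Omega\subset\R$ be an $M$-periodic set made up of $\Z$, of $d$ points in the open interval $(M-1,M)$, and of their translates. A {\em convex polygon} is a map $u:\Omega\to\R^d$ such that $u(x+M)=(-1)^{d-1}u(x)$ and
$$\det(u(x_1),\ldots,u(x_d))>0\qquad\text{whenever }x_1<\cdots<x_d<x_1+M.$$
Restricting to $[0,M)$ identifies convex polygons with $(M+d)\times d$ matrices whose maximal minors are positive. They form a connected space, since it is a $\mathsf{GL}^+_d(\R)$-bundle over the positive Grassmannian, which is a cell \cite{lusztig,postnikov}.

If $x_0<\cdots<x_d<x_0+M$, then by Cramer's rule the linear relation among the $u(x_j)$ has non-zero coefficients of alternating signs. Therefore:
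\begin{itemize}
\item[$(*)$] if $w$ is a linear form and the numbers $(-1)^jw(u(x_j))$, $0\le j\le d$, are all non-negative or all non-positive, then $w=0$.
\end{itemize}

\subsection{Signs on a lattice}
Let
$$\Xi=\Z(d,1)+\Z(1,d)=\{(k,l)\in\Z^2\mid l\equiv dk \bmod M\}.$$
For $z=(k,l)\in\Xi$, the sum $k+l$ is a multiple of $d+1$, and we put $\epsilon(z)=(-1)^{(k+l)/(d+1)}$. The {\em wide box} and the {\em tall box} based at $z$ are
$$z+[0,d]\times[0,1]\qquad\text{and}\qquad z+[0,1]\times[0,d].$$
Each meets $\Xi$ only in its lower left and upper right corners. We only consider points of these boxes which lie in $\Omega^2$.

Let $u$ and $v$ be convex polygons, written as rows and as columns respectively. A {\em solution} is a non-zero $d\times d$ matrix $X$ such that
$$f(x,y)=u(x)Xv(y)$$
vanishes on $\Xi$. By periodicity these are $M$ linear conditions on $M+1$ unknowns, so solutions exist. A solution is {\em weakly signed} if $\epsilon(z)f\ge0$ on both boxes based at $z$, for every $z\in\Xi$. It is {\em signed} if these inequalities are strict away from $\Xi$. Translation by $(M,0)$ or $(0,M)$ multiplies both $f$ and $\epsilon$ by $(-1)^{d-1}$, so only finitely many inequalities are involved.

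\begin{lemma}\label{lem:weak}
A weakly signed solution is signed.
\end{lemma}

\begin{proof}
Suppose that $f(x_*,y)=0$, where $(x_*,y)$ lies in the wide box based at $z=(k,l)$ but not on its vertical sides. For $0\le j\le d-1$, the point $(k-dj,y)$ lies in the tall box based at $z-j(d,1)$, whose sign is $(-1)^j\epsilon(z)$. Hence $f(\cdot,y)$ alternates weakly in sign at the $d+1$ points
$$k-d(d-2)<\cdots<k-d<k<x_*<k+d.$$
They span an interval of length $d^2-d<M$, so $f(\cdot,y)\equiv0$ by $(*)$. Symmetrically, if $f$ vanishes at a point $(x,y)$ of a tall box which is not on its horizontal sides, then $f(x,\cdot)\equiv0$.

Now suppose that $f(\cdot,y)\equiv0$ for some $y$, and choose $z=(k,l)\in\Xi$ with $l\le y<l+1$. For $1\le j\le d-1$, the points $(k-dj,y)$ and $(k-dj+1,y)$ lie in the tall box based at $z-j(d,1)$, and not on its horizontal sides. So $u(x)X=0$ for $2d-2\ge d$ distinct values of $x$ in an interval of length less than $M$. This forces $X=0$, which is excluded. In the same way, $f$ does not vanish identically on a vertical line.

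Thus the zeros of $f$ in a wide box lie on its vertical sides, and the zeros in a tall box lie on its horizontal sides. Each vertical side of a wide box ends at a point of $\Xi$. The rest of that side lies in the tall box having the same lower left, or upper right, corner, and it misses the horizontal sides of that box because $d\ge2$. So it contains no zero. The same applies to the horizontal sides of tall boxes.
\end{proof}

\begin{proposition}\label{prop:signed}
For every pair of convex polygons there is a signed solution, and every solution is a multiple of it.
\end{proposition}

\begin{proof}
Let $X$ be a signed solution and let $X'$ be a solution which is not a multiple of $X$, with associated functions $f$ and $f'$. By Lemma \ref{lem:weak}, $f'$ cannot vanish on all boxes. Choose $t$ of least absolute value such that $f+tf'$ vanishes at some point of a box which is not in $\Xi$. Then $X+tX'$ is a weakly signed solution which is not signed, contradicting Lemma \ref{lem:weak}. So the second claim follows from the first.

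Consider the set of pairs $(u,v)$ which have a signed solution. At such a pair the linear system has full rank $M$, so its kernel varies continuously nearby, and the set is open. A limit of signed solutions of norm one is weakly signed, so the set is closed by Lemma \ref{lem:weak}.

It remains to see that the set is not empty. Let the coordinates of $u=v$ be a real basis of the span of the functions $e^{i\pi jx/M}$, where $j=d-1,d-3,\ldots,1-d$. Then $\det(u(x_1),\ldots,u(x_d))$ is a constant multiple of $\prod_{a<b}\sin(\pi(x_b-x_a)/M)$, so $u$ is a convex polygon for a suitably oriented basis. The function
$$f(x,y)=\sin\frac{\pi(d-1)(x+y)}{M}=\sin\frac{\pi(x+y)}{d+1}$$
comes from a signed solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:grid}]
Put $u(dp+q)=u_{pq}$ and $v(dq+p)=v_{pq}$. At the $d$ points of $\Omega\cap(M-1,M)$, taken in increasing order, give both $u$ and $v$ the values
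$$e_d,\ -e_{d-1},\ \ldots,\ (-1)^{d-1}e_1,$$
where $(e_i)$ is the standard basis. Expanding along these vectors shows that each maximal minor of the enlarged matrices is either $1$ or a minor of the original matrix. So $u$ and $v$ extend to convex polygons.

The pairs $(dp+q,dq+p)$ with $(p,q)\in\GG$ represent all of $\Xi$ modulo $M$. Hence $X$ is a solution, and one of $\pm X$ is signed. The square $(M-1,M)^2$ lies in the wide box with upper right corner $(M,M)$, and the values of $f$ in this square are the numbers $(-1)^{i+j}X_{ij}$.
\end{proof}

\subsection{Checkerboard matrices and determinants}
The next lemma follows from Garloff's theorem on intervals of totally positive matrices \cite{garloff}. We give a direct proof, by the standard argument for regular splittings \cite{varga}.

\begin{lemma}\label{lem:det}
If $C$ and $C'$ are totally positive and $C'-C$ is a checkerboard matrix, then $\det C\neq\det C'$.
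\end{lemma}

\begin{proof}
Let $G$ and $G'$ be the conjugates of $C$ and $C'$ by $\operatorname{diag}((-1)^i)$. They have positive inverses, and we may assume that $G'-G$ is positive. Then $R=G'^{-1}(G'-G)$ is positive and $(1-R)G^{-1}=G'^{-1}$. So any column $w$ of $G^{-1}$ is a positive vector with $Rw<w$, and $\Lambda(R)<1$. Therefore
$$\frac{\det C}{\det C'}=\det(1-R)=\exp\Big(-\sum_{n\ge1}\frac{\tr R^n}{n}\Big)<1.\qedhere$$
\end{proof}

\section{Necklaces}\label{sec:necklaces}

We now describe the curves that we use, and show how their lengths determine a representation one generator at a time.

\subsection{Definitions}
A {\em $k$-necklace} is a tuple $(\alpha_1,\ldots,\alpha_k;\gamma)$ of elements of $\Gamma$, represented by simple closed geodesics, such that the geodesics of the $\alpha_i$ are pairwise disjoint, each of them meets that of $\gamma$ exactly once, and
$$\alpha_1\prec\cdots\prec\alpha_k\prec\gamma\alpha_1\gamma^{-1}.$$
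We extend the indices to $\Z$ by $\alpha_{i+k}=\gamma\alpha_i\gamma^{-1}$, and we write $I_i$ and $J_i$ for the arcs of $\alpha_i$.

A simple closed curve which crosses each of $k$ disjoint, pairwise non-isotopic, simple closed curves exactly once gives rise to a necklace. Lift one period of it to $\mathbb H^2$, and let $\alpha_i$ generate the stabilizer of the $i$-th lift that it crosses, with $\gamma^+\in J_{\alpha_i}$. For $\bp\in\Z^k$, the element
$$\gamma_{\bp}=\alpha_1^{p_1}\cdots\alpha_k^{p_k}\gamma$$
represents the image of $\gamma$ under a product of powers of the Dehn twists about the $\alpha_i$. So $\gamma_\bp$ is simple. Both $\gamma_\bp$ and $\alpha_i$ are non-separating, since they meet once.

Given a Hitchin representation $\rho$, choose positive frames $E_i$ for $\rho(\alpha_i)$, $1\le i\le k$. Then $E_{k+1}=\rho(\gamma)E_1$ is a positive frame for $\rho(\alpha_{k+1})$. Put
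$$A_i=E_i^{-1}\rho(\alpha_i)E_i,\qquad C_i=E_i^{-1}E_{i+1}.$$
The $A_i$ are diagonal. By Lemma \ref{lem:frames} we may, and always do, choose the signs of the frames so that $C_1,\ldots,C_{k-1}$ are totally positive. Then $C_k$ is totally positive as well, because $C_1\cdots C_k=E_1^{-1}\rho(\gamma)E_1$ has positive trace. We have
\begin{equation}\label{eq:word}
E_1^{-1}\rho(\gamma_\bp)E_1=A_1^{p_1}C_1\cdots A_k^{p_k}C_k.
\end{equation}

\subsection{Building the surface}

\begin{lemma}\label{lem:build}
There are subgroups $H_2\subset H_3\subset\cdots\subset H_{2g-3}$ of $\Gamma$ with the following properties.
\begin{enumerate}
\item $H_2$ is generated by the four elements of a $3$-necklace.
\item For each $3\le j\le 2g-3$ there is a $2$-necklace $(\alpha_1,\alpha_2;\gamma)$ with $\alpha_1,\alpha_2\in H_{j-1}$ and $H_j=\langle H_{j-1},\gamma\rangle$.
\item For the necklace with $j=2g-3$, the element $\zeta=\alpha_2^{-1}\alpha_3$ is conjugate in $\Gamma$ to an element of $H_2$, and its axis is disjoint from that of $\alpha_3$.
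\item There is a $1$-necklace $(\alpha;\gamma)$ with $\alpha,\gamma\alpha\gamma^{-1}\in H_{2g-3}$ and $\Gamma=\langle H_{2g-3},\gamma\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F_0$ be a pair of pants with boundary curves $a$, $b$ and $c$. We form an oriented surface $F_j$ by attaching to $F_{j-1}$ a band with one foot on $a$ and the other on $b$. If $\partial F_{j-1}\smallsetminus c$ has two components, we put one foot on each, which merges them. If it has one component, the band splits it into two, each containing arcs of both $a$ and $b$, so the process can continue. Then $\chi(F_j)=-j-1$, and $F_j$ has two boundary components for $j$ odd and three for $j$ even. So $F_2$ is a three-holed torus, and $F_{2g-3}$ has genus $g-1$ and two boundary curves $c$ and $c'$. Gluing $c$ to $c'$ gives $S$. Each $\pi_1(F_j)$ is a free factor of $\pi_1(F_{2g-3})$ and thus injects into $\Gamma$. Choose nested lifts $\widetilde F_j\subset\mathbb H^2$ and let $H_j$ be the stabilizer of $\widetilde F_j$.

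A three-holed torus is a regular neighborhood of the union of a simple closed curve and three disjoint curves which cross it once each. Any two of the three cut $F_2$ into pieces with non-abelian fundamental groups, so they are not isotopic in $S$. This gives (1).

For (2), close up the core of the $j$-th band by an embedded arc in $F_0$. Together with $\pi_1(F_{j-1})$, the resulting simple curve generates $\pi_1(F_j)$. If $j<2g-3$, consider two curves in $F_0$ parallel to $a$ and $b$. If $j=2g-3$, consider instead two curves in $F_{j-1}$ parallel to the components of $\partial F_{j-1}\smallsetminus c$. In both cases our curve crosses each of them once, and they are not isotopic because their union does not separate $S$. Lifting the arc to $\widetilde F_{j-1}$ gives the required necklace.

When $j=2g-3$, the two curves bound a pair of pants together with $c'$, and $\gamma$ crosses it in a single embedded arc. The stabilizer of the corresponding lift of the pair of pants is generated by $\alpha_2$ and $\alpha_3$, exactly one of which has the boundary orientation. So $\alpha_2^{-1}\alpha_3$ represents the third boundary curve, which is $c$ in $S$. This gives (3).

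For (4), take a simple closed curve which crosses $c$ once, and lift it so that it runs through $\widetilde F_{2g-3}$.
\end{proof}

\subsection{Determining one generator}
By the Perron--Frobenius theorem, the spectral radius of a positive matrix is a simple eigenvalue with positive left and right eigenvectors, its {\em Perron vectors}. An equality of spectral radii gives an exact linear equation.

\begin{lemma}\label{lem:perron}
Suppose that $TR$ and $RT'$ are positive matrices with the same spectral radius. If $u$ is a left Perron vector of $TR$ and $v$ is a right Perron vector of $RT'$, then $u(T'-T)v=0$.
\end{lemma}

\begin{proof}
If $\lambda$ is the spectral radius, then $\lambda\,uT'v=uTRT'v=\lambda\,uTv$.
\end{proof}

The simplicity of the curves in a necklace enters through the following observation.
\begin{itemize}
\item[$(**)$] The arcs $\alpha_i^{-n}J_{i+1}$, $n\in\Z$, are pairwise disjoint and increase with $n$ in $J_i$. The arcs $\alpha_i^{n}I_{i-1}$ are pairwise disjoint and increase with $n$ in $I_i$.
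\end{itemize}
Indeed, lifts of a simple geodesic do not cross, so two of these arcs are disjoint or nested. They are not nested, because $\alpha_i^{-1}$ moves every point of $J_i$ forward and $\alpha_i$ moves every point of $I_i$ forward.

\begin{proposition}\label{prop:band}
Let $(\alpha_1,\alpha_2;\gamma)$ be a necklace and let $\rho$ and $\sigma$ be Hitchin representations which agree on $\alpha_1$ and $\alpha_2$. If they give the same lengths, or the same traces, to the $d^2-1$ curves
$$\alpha_1^{-q}\alpha_2^{-p}\gamma,\qquad (p,q)\in\GG,$$
then $\rho(\gamma)=\sigma(\gamma)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:frames}(4) we can use the same frames $E_1$ and $E_2$ for both representations. Then they share the matrices
$$A=A_1=\operatorname{diag}(\lambda_i),\qquad B=A_2=\operatorname{diag}(\mu_j),\qquad W=C_1.$$
Let $C$ and $C'$ be the matrices $C_2$ of $\rho$ and $\sigma$, and let $X=C'-C$. Both $C$ and $C'$ have determinant $1/\det W$. By Lemma \ref{lem:det}, it suffices to show that $X$ is zero or a checkerboard matrix.

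Suppose that the lengths agree. For $(p,q)\in\GG$, put $R=A^{-q}WB^{-p}$ and consider the conjugate elements $\eta=\alpha_1^{-q}\alpha_2^{-p}\gamma$ and $\theta=\gamma\alpha_1^{-q}\alpha_2^{-p}$. Then
$$CR=E_2^{-1}\rho(\theta)E_2,\qquad RC'=E_1^{-1}\sigma(\eta)E_1.$$
Let $u_{pq}$ be a left Perron vector of the first matrix and $v_{pq}$ a right Perron vector of the second. Lemma \ref{lem:perron} gives $u_{pq}Xv_{pq}=0$.

The kernel of $u_{pq}$ is $E_2^{-1}\xi_\rho^{d-1}(\theta^-)$, and $v_{pq}$ spans $E_1^{-1}\xi^1_\sigma(\eta^+)$. Since $\theta^{-1}$ maps $\overline{I_2}$ into $I_2$ and $\eta$ maps $\overline{J_1}$ into $J_1$, we have
$$\theta^-\in\theta^{-1}I_2=\alpha_2^p\alpha_1^qI_0\subset\alpha_2^pI_1,\qquad
\eta^+\in\eta J_1=\alpha_1^{-q}\alpha_2^{-p}J_3\subset\alpha_1^{-q}J_2.$$
By $(**)$, the points $\theta^-$ increase with $dp+q$ in $I_2$, and the points $\eta^+$ increase with $dq+p$ in $J_1$. By Lemma \ref{lem:frames}, the vectors $u_{pq}$ and $v_{pq}$ satisfy the hypotheses of Theorem \ref{thm:grid}, and the claim follows.

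Suppose instead that the traces agree. Then $\sum_{i,j}\lambda_i^{-q}\mu_j^{-p}W_{ij}X_{ji}=0$ for $(p,q)\in\GG$. Inverting two Vandermonde matrices gives $W_{ij}X_{ji}=ta_ib_j$ for some $t\in\R$, where $a$ and $b$ are non-zero vectors with $\sum_ia_i\lambda_i^{-q}=\sum_jb_j\mu_j^{-q}=0$ for $0\le q\le d-2$. The entries of $a$ and $b$ are non-zero and alternate in sign, so the claim follows again.
\end{proof}

\begin{proposition}\label{prop:twist}
Let $(\alpha;\gamma)$ be a necklace and let $\rho$ and $\sigma$ be Hitchin representations which agree on $\alpha$ and $\gamma\alpha\gamma^{-1}$. Suppose that they give the same lengths to $\alpha^{-m}\gamma$ for $0\le m\le 2d-3$, or the same traces to $\alpha^{-m}\gamma$ for $0\le m\le d-1$. Then $\rho(\gamma)=\sigma(\gamma)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:frames}(4) we can use the same frame $E$ for both representations. Let $A=\operatorname{diag}(\lambda_i)$ and $C$ be the matrices of $\rho$. Since $\rho(\gamma)^{-1}\sigma(\gamma)$ commutes with $\rho(\alpha)$, the matrices of $\sigma$ are $A$ and $CD$, where $D$ is a diagonal matrix of determinant one with positive entries $D_i$. If the traces agree, then $\sum_i\lambda_i^{-m}C_{ii}(D_i-1)=0$ for $d$ consecutive values of $m$, and so $D=1$.

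Suppose that the lengths agree. For $(p,q)\in\GG$, the element $\eta=\alpha^{-q}\gamma\alpha^{-p}$ is conjugate to one of our curves. If $R=A^{-q}CA^{-p}$, then $\rho(\eta)$ and $\sigma(\eta)$ have matrices $R$ and $RD$ in the frame $E$. Let $u_{pq}$ be a left Perron vector of $R$ and $v_{pq}$ a right Perron vector of $RD$, so that $u_{pq}(D-1)v_{pq}=0$. We have
$$\eta^-\in\eta^{-2}I_1=\alpha^p\gamma^{-1}\alpha^{p+q}I_0\subset\alpha^pI_0,\qquad
\eta^+\in\eta^2J_1=\alpha^{-q}\gamma\alpha^{-p-q}J_2\subset\alpha^{-q}J_2.$$
By $(**)$, $\eta^-$ increases with $dp+q$ and $\eta^+$ increases with $dq+p$. So Theorem \ref{thm:grid} applies as before. A diagonal matrix is not a checkerboard matrix, and therefore $D=1$.
\end{proof}

\section{The three-holed torus}\label{sec:torus}

In this section we determine the restriction of a representation to the subgroup $H_2$, which is generated by a necklace $(\alpha_1,\alpha_2,\alpha_3;\gamma)$.

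\subsection{Parameters}
Let $\PP$ be the set of tuples $(A_1,A_2,A_3,C_1,C_2,C_3)$ such that
\begin{itemize}
\item each $A_i$ is diagonal, of determinant one, with positive and strictly decreasing entries;
\item each $C_i$ is totally positive, and $\det(C_1C_2C_3)=1$;
\item the first rows of $C_1$ and $C_2$ are $(1,\ldots,1)$, and the first row of $C_3$ is constant.
\end{itemize}
This is a semi-algebraic analytic manifold of dimension $3(d^2-1)$.

For a Hitchin representation, we can achieve the last condition by rescaling the columns of $E_2$, then those of $E_3$, and then all but the first column of $E_1$. This fixes the frames up to a common scalar, so we obtain a continuous map $\Hn\to\PP$. Two representations with the same image are conjugate on $H_2$, since in the frame $E_1$ the four generators are words in the $A_i$ and $C_i$.

Let $\lambda_i$, $\mu_j$ and $\nu_k$ be the diagonal entries of $A_1$, $A_2$ and $A_3$, and put
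$$f_{ijk}=(C_1)_{ij}(C_2)_{jk}(C_3)_{ki}>0.$$
Then
\begin{equation}\label{eq:trace}
\tr(A_1^pC_1A_2^qC_2A_3^rC_3)=\sum_{i,j,k}f_{ijk}\lambda_i^p\mu_j^q\nu_k^r,
\end{equation}
and our normalization gives
\begin{equation}\label{eq:recover}
(C_1)_{ij}=\frac{f_{ij1}}{f_{1j1}},\qquad (C_2)_{jk}=\frac{f_{1jk}}{f_{11k}},\qquad (C_3)_{ki}=\frac{f_{111}f_{i1k}}{f_{i11}}.
\end{equation}

We will use the following variant of Prony's method.

\begin{lemma}\label{lem:moments}
Let $m_p=\sum_{i=1}^kw_ix_i^p$, where $w_i>0$ and $x_1>\cdots>x_k>0$. Then the $w_i$ and $x_i$ are determined by $m_0,\ldots,m_{2k-2}$ and $\prod_ix_i$, and they are locally analytic functions of these numbers.
\end{lemma}

\begin{proof}
The $k\times k$ matrices $H=(m_{a+b})$ and $H'=(m_{a+b+1})$, where $0\le a,b<k$, are equal to $V\operatorname{diag}(w_i)V^T$ and $V\operatorname{diag}(w_ix_i)V^T$, with $V=(x_i^a)$. So they are positive definite, and $\det H'=\det H\cdot\prod_ix_i$. This is a linear equation for $m_{2k-1}$, whose coefficient is a principal minor of $H'$ and hence positive. The $x_i$ are then the roots of $\det(H'-xH)$, which are simple, and the $w_i$ solve a Vandermonde system.
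\end{proof}

\subsection{Traces}

\begin{proposition}\label{prop:coretrace}
The image of $\rho$ in $\PP$ is determined by the traces of the following $3d^2-2$ curves $\gamma_{\bp}$: those for which $\bp\in\{0,\ldots,d-1\}^3$ has a zero coordinate, and those for which two coordinates of $\bp$ are zero and the third lies in $\{d,\ldots,2d-2\}$.
\end{proposition}

\begin{proof}
By \eqref{eq:word}, \eqref{eq:trace} and Lemma \ref{lem:moments}, the traces along the three coordinate axes determine $A_1$, $A_2$ and $A_3$. The traces in the coordinate planes then determine the sums $\sum_kf_{ijk}$, $\sum_if_{ijk}$ and $\sum_jf_{ijk}$. We finish with Birch's argument for contingency tables \cite{birch}. Suppose that $f'$ comes from another point of $\PP$ and has the same sums. Since $\log f-\log f'$ is a sum of three functions of two indices each,
$$\sum_{i,j,k}(f_{ijk}-f'_{ijk})(\log f_{ijk}-\log f'_{ijk})=0.$$
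Every term is non-negative, so $f=f'$. Now apply \eqref{eq:recover}.
\end{proof}

\subsection{Lengths of highly twisted curves}
For $\bp=(p,q,r)\in\R^3$, define a function on $\PP$ by
$$\Lambda_\bp=\Lambda(A_1^pC_1A_2^qC_2A_3^rC_3).$$
As a simple eigenvalue, it is analytic on $\R^3\times\PP$. For $\bp\in\Z^3$ it is semi-algebraic on $\PP$, and its logarithm pulls back to the length of $\gamma_\bp$.

Let $\bp\in(\Z\cup\{\infty\})^3$ have at least one infinite coordinate. Let $(p_n,q_n,r_n)$ be obtained from $\bp$ by replacing $\infty$ with $n$, and put
$$m^{(n)}_\bp=\frac{\Lambda_{(p_n,q_n,r_n)}}{\lambda_1^{p_n}\mu_1^{q_n}\nu_1^{r_n}},\qquad
m_\bp=\sum_{i,j,k}f_{ijk}\Big(\frac{\lambda_i}{\lambda_1}\Big)^p\Big(\frac{\mu_j}{\mu_1}\Big)^q\Big(\frac{\nu_k}{\nu_1}\Big)^r,$$
where $1^\infty=1$ and $x^\infty=0$ for $x<1$. The matrix whose spectral radius is $m^{(n)}_\bp$ converges, in the $C^1$ topology on compact subsets of $\PP$, to a matrix of rank one and trace $m_\bp>0$. The spectral radius is analytic near such a matrix. Hence
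\begin{equation}\label{eq:C1}
m^{(n)}_\bp\longrightarrow m_\bp\quad\text{in the $C^1$ topology on compact subsets of }\PP.
\end{equation}

Let $\mathcal S$ consist of $(\infty,\infty,\infty)$, of the permutations of $(p,\infty,\infty)$ with $0\le p\le 2d-4$, and of the permutations of $(p,q,\infty)$ with $0\le p,q\le d-2$, with the single exception of $(d-2,d-2,\infty)$. It has $3(2d-3)+3(d-1)^2=3d^2-6$ elements.

\begin{proposition}\label{prop:limit}
The map $\Phi=\big(\lambda_1,\mu_1,\nu_1,(m_\bp)_{\bp\in\mathcal S}\big):\PP\to\R^{3(d^2-1)}$ is an injective immersion.
\end{proposition}

\begin{proof}
We recover a point from its image by operations which are analytic near that image. This proves both claims. First, $f_{111}=m_{(\infty,\infty,\infty)}$. Next,
$$m_{(p,\infty,\infty)}-f_{111}=\sum_{i\ge2}f_{i11}(\lambda_i/\lambda_1)^p
\qquad\text{and}\qquad\prod_{i\ge2}(\lambda_i/\lambda_1)=\lambda_1^{-d}.$$
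So Lemma \ref{lem:moments}, with $k=d-1$, gives $A_1$ and all the $f_{i11}$. In the same way we obtain $A_2$, $A_3$ and all the $f_{1j1}$ and $f_{11k}$.

After subtracting known terms, the numbers $m_{(\infty,q,r)}$ with $0\le q,r\le d-2$ are obtained from $(f_{1jk})_{j,k\ge2}$ by multiplying on both sides by invertible Vandermonde matrices. So we know all the $f_{1jk}$, and similarly all the $f_{i1k}$. By \eqref{eq:recover} we know $C_2$ and $C_3$, and hence $\det C_1$.

The same procedure gives $C_1$ in terms of the missing value $t=m_{(d-2,d-2,\infty)}$, in the form $C_1=Y+t\,ab^T$. Here $Y$, $a$ and $b$ are known and $a_1=b_1=0$. Up to positive factors, the other entries of $a$ and of $b$ form a column of the inverse of a Vandermonde matrix with positive ordered nodes, so they are non-zero and alternate in sign. Thus $\det C_1$ is an affine function of $t$ with slope $(\det C_1)\,b^TC_1^{-1}a$. This slope is not zero, because $C_1^{-1}$ is a checkerboard matrix. So $t$, and then $C_1$, is determined.
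\end{proof}

\begin{corollary}\label{cor:corecompact}
For every compact set $K\subset\PP$ there are $3(d^2-1)$ simple non-separating curves in $H_2$, one of which is $\alpha_1$, whose lengths separate the points of $K$.
\end{corollary}

\begin{proof}
A map which is $C^1$-close to an injective immersion on a compact neighborhood of $K$ is injective on $K$. By \eqref{eq:C1}, we may take $\alpha_1$, $\alpha_2$, $\alpha_3$ and the curves $\gamma_{(p_n,q_n,r_n)}$ for $\bp\in\mathcal S$, with $n$ large.
\end{proof}

To treat all of $\PP$ we use twice as many curves. The argument is a dimension count of the kind found in Sontag \cite{sontag}. Real twists and o-minimality were used for this purpose by Wang \cite{wang-finite}.

\begin{corollary}\label{cor:coreglobal}
There are at most $6(d^2-1)+1$ triples $\bp\in\Z^3$ such that the corresponding functions $\Lambda_\bp$ separate the points of $\PP$.
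\end{corollary}

\begin{proof}
We have $\lambda_1=\lim_n\Lambda_{(n,0,0)}^{1/n}$, and similarly for $\mu_1$ and $\nu_1$. By \eqref{eq:C1} and Proposition \ref{prop:limit}, the whole family $(\Lambda_\bp)_{\bp\in\Z^3}$ separates points.

Let $Z$ be a non-empty semi-algebraic set of pairs of distinct points of $\PP$. Write it as a finite union of connected semi-algebraic analytic manifolds \cite[Section 2.9]{BCR}, and pick a point $(P_s,P'_s)$ in each. The function
$$F(\bp)=\prod_s\big(\Lambda_\bp(P_s)-\Lambda_\bp(P'_s)\big)$$
is a product of non-zero analytic functions on $\R^3$, so it is non-zero. It is definable in the real exponential field, which is o-minimal by Wilkie's theorem \cite{wilkie}. So on any line it either has finitely many zeros or vanishes identically. Applying this in each coordinate direction in turn, we see that $F$ cannot vanish on all of $\Z^3$.

Choose $\bp\in\Z^3$ with $F(\bp)\ne0$. The analytic function $\Lambda_\bp(P)-\Lambda_\bp(P')$ does not vanish identically on any piece of $Z$, so its zero set in $Z$ is a semi-algebraic set of smaller dimension. Starting from the complement of the diagonal in $\PP\times\PP$, we reach the empty set in at most $2\dim\PP+1$ steps.
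\end{proof}

\section{Uniform rigidity}\label{sec:uniform}

We can now assemble the two results which concern the whole component. The lower bounds in both follow from Proposition \ref{prop:lower}.

\begin{proof}[Proof of Theorem \ref{thm:length}]
Use the necklaces of Lemma \ref{lem:build}. Take the curves of Corollary \ref{cor:coreglobal} for the $3$-necklace, those of Proposition \ref{prop:band} for each of the $2g-5$ $2$-necklaces, and those of Proposition \ref{prop:twist} for the $1$-necklace. They are simple and non-separating, and their number is at most
$$6(d^2-1)+1+(2g-5)(d^2-1)+(2d-2)=N+3d^2+2d-4.$$
Suppose that $\rho$ and $\sigma$ give them the same lengths. Then they have the same image in $\PP$, so after conjugating $\sigma$ they agree on $H_2$. By Proposition \ref{prop:band} they agree on $H_3,\ldots,H_{2g-3}$ in turn, and by Proposition \ref{prop:twist} they agree on $\Gamma$.
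\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trace}]
Argue in the same way, using Proposition \ref{prop:coretrace} and the statements about traces in Propositions \ref{prop:band} and \ref{prop:twist}. The number of curves is
$$(3d^2-2)+(2g-5)(d^2-1)+d=N+d+1.\qedhere$$
\end{proof}

\section{The optimal number of lengths}\label{sec:compact}

On a compact set, Corollary \ref{cor:corecompact} uses exactly as many curves as the three-holed torus has parameters. It remains to do the same for the last band and for the gluing. Since the two curves which are glued have the same eigenvalues, the last band carries only $d^2-d$ parameters, and the gluing carries the other $d-1$. In both steps we use the twisting numbers
$$Q_n=\{n,2n,\ldots,(d-1)n\}.$$

\begin{lemma}\label{lem:dominant}
Given $\delta>0$ and $\kappa\ge1$, there is $r>0$ such that the following holds for $n>2r$. Let $\lambda_1,\ldots,\lambda_d>0$ satisfy $\lambda_j\ge e^\delta\lambda_{j+1}$. Let $G_{qj}$ be invertible matrices with $\|G_{qj}^{\pm1}\|\le\kappa$, and let $X_1,\ldots,X_d$ be vectors, not all zero, such that
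$$\sum_j\lambda_j^qG_{qj}X_j=0\qquad\text{for all }q\in Q_n.$$
Then $|X_j|\le e^{-\delta(n-r)}|X_{j+1}|$ for all $j<d$.
\end{lemma}

\begin{proof}
Choose $r$ with $d\kappa^2e^{-\delta r}<1$, and consider the convex piecewise affine function
$$\phi(s)=\max_j\,(\log|X_j|+s\log\lambda_j).$$
Let $q\in Q_n$. If $\phi$ were affine on $[q-r,q+r]$, one of the numbers $\lambda_j^q|X_j|$ would exceed each of the others by a factor at least $e^{\delta r}$, and the sum could not vanish. So $\phi$ has a corner in each of these $d-1$ disjoint intervals. It follows that all $d$ slopes occur and that there are no other corners. Hence, for each $j<d$, we have $\lambda_j^s|X_j|=\lambda_{j+1}^s|X_{j+1}|$ for some $s\ge n-r$.
\end{proof}

\subsection{The last band}

\begin{proposition}\label{prop:lastband}
Let $(\alpha_1,\alpha_2;\gamma)$ be the necklace in Lemma \ref{lem:build}(3) and let $K\subset\Hn$ be compact. The following holds for all large $n$. If two representations $\rho$ and $\sigma$ with classes in $K$ agree on $H_{2g-4}$ and give the same lengths to the $d^2-d$ curves
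$$\alpha_1^q\alpha_2^p\gamma,\qquad q\in Q_n,\quad 0\le p\le d-1,$$
then $\rho(\gamma)=\sigma(\gamma)$.
\end{proposition}

\begin{proof}
We keep the notation $A,B,W,C,C'$ and $X=C'-C$ from the proof of Proposition \ref{prop:band}. Rescale the frames so that the first row and the first column of $W$ consist of ones. This fixes $E_1$ and $E_2$ up to a common scalar. So the matrices depend continuously on the conjugacy classes, and they stay in compact sets.

Let $u_{pq}$ be a left Perron vector of $CA^qWB^p$ and $v_{pq}$ a right Perron vector of $A^qWB^pC'$. By Lemma \ref{lem:perron}, $u_{pq}Xv_{pq}=0$. Since $v_{pq}$ is the image of a positive vector under $A^qWB^pC'$, we may scale it so that $v_{pq}=A^q\omega_{pq}$, where the entries $\omega_{pq,j}$ lie in a compact subset of $(0,\infty)$ which does not depend on $n$. In the same way, $u_{pq}$ is proportional to $wA^qWB^p$ for a row vector $w$ with entries in such a set. So, suitably scaled, $u_{pq}$ is uniformly close to the first row of $WB^p$ when $q$ is large. The matrix $U_q$ with rows $u_{0q},\ldots,u_{d-1,q}$ is then close to the invertible matrix $(W_{1j}\mu_j^p)_{p,j}$. If $X_j$ is the $j$-th column of $X$, our equations read
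$$\sum_j\lambda_j^q\operatorname{diag}(\omega_{0q,j},\ldots,\omega_{d-1,q,j})\,U_qX_j=0,\qquad q\in Q_n,$$
and Lemma \ref{lem:dominant} applies to them.

Suppose that there are counterexamples $(\rho_n,\sigma_n)$ for arbitrarily large $n$, with differences $X^{(n)}\neq0$. After passing to a subsequence, their classes converge in $K$, and by Lemma \ref{lem:dominant}
$$X^{(n)}/\|X^{(n)}\|\longrightarrow ze_d^T$$
for some non-zero column vector $z$. We derive two incompatible conditions on $z$.

The expression $(\det(C+tY)-\det C)/t$ is a polynomial in $(C,Y,t)$. It vanishes along our sequence for $t=\|X^{(n)}\|$ and $Y=X^{(n)}/t$, because $\det C'=\det C$. For $Y=ze_d^T$ it equals $(\det C)\,e_d^TC^{-1}z$, whatever the value of $t$. So in the limit
\begin{equation}\label{eq:detlimit}
e_d^TC^{-1}z=0.
\end{equation}

Next consider $\zeta=\alpha_2^{-1}\alpha_3$. Up to a common sign, its images under $\rho_n$ and $\sigma_n$ are given in the frame $E_2$ by
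$$Z=B^{-1}CAC^{-1}\qquad\text{and}\qquad Z'=B^{-1}C'AC'^{-1}.$$
These matrices have the same simple eigenvalues, because $\zeta$ is conjugate into $H_2\subset H_{2g-4}$. If $\varphi_k$ is a left eigenvector of $Z$ and $\psi_k$ is a right eigenvector of $Z'$ for the $k$-th eigenvalue, then
$$0=\varphi_k(Z'-Z)\psi_k=\varphi_kB^{-1}(XA-CAC^{-1}X)C'^{-1}\psi_k.$$
Dividing by $\|X^{(n)}\|$ and passing to the limit gives
$$\big(\varphi_kB^{-1}(\lambda_d-CAC^{-1})z\big)\,\big(e_d^TC'^{-1}\psi_k\big)=0,\qquad 1\le k\le d.$$
For the limit $\sigma$ of the $\sigma_n$, the second factor is a coordinate of an eigenvector of $\sigma(\zeta)$ in an eigenbasis of $\sigma(\alpha_3)$. It is non-zero by Theorem \ref{thm:BCL}. Since the $\varphi_k$ form a basis, we get $CAC^{-1}z=\lambda_dz$. So $z$ is a non-zero multiple of $Ce_d$, which contradicts \eqref{eq:detlimit}.
\end{proof}

\subsection{The gluing}

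\begin{proposition}\label{prop:lasttwist}
Let $(\alpha;\gamma)$ be a necklace and let $K\subset\Hn$ be compact. The following holds for all large $n$. If two representations $\rho$ and $\sigma$ with classes in $K$ agree on $\alpha$ and $\gamma\alpha\gamma^{-1}$ and give the same lengths to the $d-1$ curves $\alpha^q\gamma$, $q\in Q_n$, then $\rho(\gamma)=\sigma(\gamma)$.
\end{proposition}

\begin{proof}
Let $A$, $C$ and $D$ be as in the proof of Proposition \ref{prop:twist}. Rescale the frame so that the first row of $C$ is constant; then $C$ stays in a compact set of positive matrices. The diagonal entries of $C$ and of $CD$ do not depend on the frame, so their ratios $D_j$ stay in a compact subset of $(0,\infty)$.

Apply Lemma \ref{lem:perron} with $R=A^qC$, $T=1$ and $T'=D$. As before, we can choose Perron vectors $u_q$ and $A^q\omega_q$, where the entries of $u_q$ and $\omega_q$ lie in a fixed compact subset of $(0,\infty)$. Then
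$$\sum_j\lambda_j^q\,u_{q,j}\,\omega_{q,j}\,(D_j-1)=0,\qquad q\in Q_n.$$
If $D\neq1$, Lemma \ref{lem:dominant} shows that $D_d\neq1$ and that, for $n$ large, $|\log D_j|<\frac1d|\log D_d|$ for all $j<d$. This contradicts $\det D=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
For (1), apply Corollary \ref{cor:corecompact} to the image of $K$ in $\PP$. Add the curves of Proposition \ref{prop:band} for the necklaces with $3\le j\le 2g-4$, those of Proposition \ref{prop:lastband} for $j=2g-3$, and those of Proposition \ref{prop:lasttwist} for the $1$-necklace. As in the proof of Theorem \ref{thm:length}, their lengths separate the points of $K$. Their number is
$$3(d^2-1)+(2g-6)(d^2-1)+(d^2-d)+(d-1)=N.$$

This collection always contains the curve $\alpha_1$ of the $3$-necklace, which does not depend on $K$. Choose a simple non-separating curve $\eta$ which fills $S$ together with $\alpha_1$, for instance the image of $\alpha_1$ under a high power of a pseudo-Anosov map. By Lemma \ref{lem:proper}, the set
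$$K'=\Big\{\sigma\in\Hn\ \Big|\ (L_{\alpha_1}+L_\eta)(\sigma)\le\max_K\,(L_{\alpha_1}+L_\eta)\Big\}$$
is compact. Take $\eta$ together with the $N$ curves given by (1) for $K'$. If $\rho\in K$ and $\sigma\in\Hn$ give the same lengths to these $N+1$ curves, then both lie in $K'$, and so $\rho=\sigma$. This proves (2).

Finally, suppose that $K$ has non-empty interior. Then (1) fails for fewer than $N$ curves by invariance of domain, and (2) fails for $N$ curves by Proposition \ref{prop:lower}.
\end{proof}

\end{document}
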